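# Learning Gapped Quantum Many-Body Systems from Local Patches with a Nearly Optimal Amount of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine learning can replace the repeated solution of a quantum many-body problem by a single training stage, but the training data are expensive. For gapped lattice Hamiltonians with extensively many parameters, the best known guarantees require $2^{\mathrm{polylog}(1/\epsilon)}$ examples to reach prediction error $\epsilon$. Here we prove that polynomially many suffice, and we determine the optimal exponent. If each interaction term depends on $p$ parameters in an unknown way, that exponent is $\max\{2,p\}$, in any spatial dimension and for any distribution of the parameters. The number of examples is logarithmic in the system size. For a known observable it is independent of the size, and the model reads only randomly sampled patches of the system. The computation time is quasi-polynomial in $1/\epsilon$, as in earlier work. We also prove an extrapolation theorem for known Hamiltonians: $\mathrm{polylog}(1/\epsilon)$ labels of constant accuracy per patch, all taken at one training point, determine local observables to accuracy $\epsilon$ along every gapped path of bounded length from that point.

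## I. Introduction

The Hilbert space of a quantum many-body system grows exponentially with the number $n$ of its sites. Exact diagonalization, quantum Monte Carlo and tensor networks each cope with this growth in certain regimes, and each must normally be run again whenever a coupling changes. It is therefore attractive to solve the problem for a few Hamiltonians and to learn the answer for the rest.

Liu and Wang [1] proposed the Random Sampling Neural Network (RSNN) for this purpose. It takes randomly sampled patches of the Hamiltonian as input, is trained in a tractable regime, and is then applied at other couplings. Their Random Sampling Hypothesis asserts that more data and a larger model make the error small in the training regime, and that the predictions remain reliable in a nearby test regime. They supported it numerically on three solvable chains, without a proof or a rate.

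Rigorous results have since been obtained for gapped phases. Huang *et al.* [2] showed that $n^{\mathcal O(1/\epsilon)}$ examples suffice. Using the lattice geometry, Lewis *et al.* [3] reduced this to $2^{\mathrm{polylog}(1/\epsilon)}\log n$. Related bounds hold for thermal phases [4] and for long-range or equivariant systems [5]. Wanner *et al.* [6] removed the factor $\log n$ and pointed out that lower bounds for this task were missing. To our knowledge, a polynomial dependence on $1/\epsilon$ has been proved only when the *whole* Hamiltonian has a bounded number of parameters [6,7]. These guarantees use the same distribution for training and testing. Recent extrapolation bounds [8] instead assume that the residual lies in a given finite-dimensional class of functions.

In this paper, we replace the quasi-polynomial sample complexity of Refs. [3,6] by a polynomial one and show that its exponent cannot be lowered. We also give a guarantee outside the training regime. Together these results prove a quantitative form of the Random Sampling Hypothesis within gapped phases, for an explicit model that differs from the convolutional network of Ref. [1].

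The earlier proofs treat a local observable as an arbitrary smooth function of the $\mathrm{polylog}(1/\epsilon)$ nearby parameters, and tabulate that function. Our observation is that only two kinds of objects are unknown: the individual interaction terms, and one density matrix on $\mathrm{polylog}(1/\epsilon)$ qubits. The prediction is linear in that density matrix, so learning it costs only the logarithm of its dimension. We combine quasi-adiabatic continuation [9–11], the learnability of quantum states [12,13], a multiscale expansion of sparse-grid type [14], and matrix mirror descent [15,16].

Section II states the results. Section III reduces the problem to one patch, and Sec. IV constructs the model. Section V proves the upper and lower bounds, and Sec. VI treats extrapolation. Section VII discusses the transverse-field Ising chain, and Sec. VIII is a summary. The locality estimates are proved in the Appendix.

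## II. Basic Concept and Main Theorems

We use the setting of Ref. [3]. There are $n$ qubits on a subset of $\mathbb Z^d$, with the $\ell^\infty$ distance, and

$$H(x)=\sum_j h_j(x_j),\qquad x_j\in[-1,1]^p .$$

Each term is attached to a site, also written $j$, and acts within distance $r_0$ of it. At most $\nu$ terms are attached to a site. The terms are continuously differentiable, with

$$\|h_j\|\le1,\qquad \|h_j(x_j)-h_j(x_j')\|\le|x_j-x_j'|_\infty .$$

For every $x$, the ground space is separated from the rest of the spectrum by a gap of at least $\gamma\in(0,1]$. Its dimension is then independent of $x$ by continuity. Let $\rho(x)$ be its normalized projector.

The target is

$$f(x)=\mathrm{Tr}[O\rho(x)],\qquad O=\sum_P\alpha_PP,\qquad \sum_P|\alpha_P|\le1,$$

where $P$ runs over the $\mathcal O(n)$ Pauli strings that act within distance $r_0$ of some site. Up to a constant factor, this includes every sum of local terms with $\|O\|\le1$ [3].

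The learner knows the geometry and the constants above, but not the functions $h_j$. It receives independent, identically distributed pairs $(x,y)$. Here $x$ follows an unknown distribution $\mathcal D$, and $|y-f(x)|\le\epsilon$. Errors are measured in the root-mean-square norm $\|\cdot\|_{\mathcal D}$; Refs. [3,6] use its square.

Throughout, $\epsilon,\delta\in(0,1/2)$, and $\mathrm{polylog}$ without an argument means a polynomial in $\log(1/\epsilon)$. Constants and these polynomials depend only on $d,r_0,\nu,p,\gamma$ and the number $p'$ below. Time counts arithmetic operations.

**Theorem 1 (upper bound).** Fix any real $p'>p$, and let $\tau=\max\{2,p'\}$. A classical algorithm that does not know $O$ uses

$$N=\mathcal O\!\left(\epsilon^{-\tau}\,[\log n+\mathrm{polylog}]\,\log(1/\delta)\right)\tag{1}$$

examples and, with probability at least $1-\delta$, returns $\hat f$ with $\|\hat f-f\|_{\mathcal D}\le C\epsilon$. Training and prediction take time $n(\log 2n)^{\mathcal O(1)}2^{\mathrm{polylog}}\log(1/\delta)$. Moreover:

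1. If $O$ is known, the term $\log n$ in Eq. (1) can be dropped. The model then reads only $\mathcal O(\epsilon^{-2}\log(1/\delta))$ random patches of radius $\mathrm{polylog}$.
2. If the $h_j$ are affine functions with unknown coefficients, one may take $\tau=2$ for every $p$.

**Theorem 2 (lower bound).** Let $\epsilon$ be sufficiently small. Any learner that reaches error $\epsilon$ with probability $2/3$ on every instance needs $N\ge c\,\epsilon^{-\max\{2,p\}}$, even if $O$ is known and the labels are exact. If $O$ is unknown and $n\ge4$, it also needs $N\ge c\,\epsilon^{-2}\log n$.

The optimal exponent is thus $\max\{2,p\}$. For $p=1$, which covers independently varying bonds and fields, Eq. (1) with $p'=2$ is tight up to a polylogarithm of $1/\epsilon$ at fixed $\delta$.

For extrapolation we let the learner see the Hamiltonian, as RSNN does. Call a path $H_s=\sum_jh_j(s)$, $s\in[0,1]$, *admissible* if it has the following two properties.

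- Its terms are local as above, continuous and piecewise continuously differentiable, with $\|h_j\|,\|h_j'\|\le1$.
- For some fixed $m_0$, its lowest $m_0$ levels are separated from the others by at least $\gamma/2$.

Write $\rho_s$ for the normalized projector onto these levels. Any gapped path of bounded length takes this form after a change of energy unit.

**Theorem 3 (extrapolation).** Let $H_0$ have a unique ground state $\rho_0$ with gap $\gamma$, and fix a site $o$. There is a classical algorithm that reads only terms within distance $\mathrm{polylog}(1/\epsilon\delta)$ of $o$ and runs in time $2^{\mathrm{polylog}(1/\epsilon\delta)}$. It requests $\mathrm{polylog}(1/\epsilon\delta)$ labels $\mathrm{Tr}(E\rho_0)$, each to accuracy $1/4$, for operators $0\le E\le I$ that it chooses in this region. With probability at least $1-\delta$, the following then holds. Given any admissible path from $H_0$ with $m_0=1$, and any observable $O_o$ of norm at most one within distance $r_0$ of $o$, it predicts $\mathrm{Tr}(O_o\rho_1)$ to within $2\epsilon$.

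For a given path and $O=n^{-1}\sum_oO_o$, averaging over $N_S=\mathcal O(\epsilon^{-2}\log(1/\epsilon\delta))$ random sites predicts $\mathrm{Tr}(O\rho_s)$ to within $C\epsilon$ for all $s$ simultaneously, with probability at least $1-\delta$.

Our patches are regions of space, whereas those of Ref. [1] are submatrices in a random set of basis states. There is a reason for this change. In the transverse-field Ising chain, $M$ independent uniform $z$-basis states contain a pair connected by the field with probability at most $M^2n2^{-n-1}$. At large $n$, such submatrices are almost always diagonal.

## III. Ground-State Properties from a Single Patch

Fix a site $o$, and let $\mathcal B_R$ be the ball of radius $R$ around it. For a large integer $\ell$, let $\mathcal N(t)$ be the centered Gaussian density of variance $\ell$, and put $F(t)=\mathrm{sgn}(t)\int_{|t|}^\infty\mathcal N$. Then $\int|F|\le\sqrt\ell$.

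Given a path, let $H_j(s)$ be the sum of its terms attached within distance $\ell-r_0$ of $j$. Set $R=\ell^{d+2}$ and define

$$G_j(s)=\int_{-\ell}^{\ell}F(t)\,e^{iH_j(s)t}\,h_j'(s)\,e^{-iH_j(s)t}\,dt,$$

$$G=\sum_{j\in\mathcal B_R}G_j,\qquad \partial_sU_s=iG(s)U_s,\qquad U_0=I.\tag{2}$$

The unitary $U_s$ acts on the *patch* $\mathcal B=\mathcal B_{R+\ell}$. It depends only on the set $J$ of terms attached within distance $R+\ell-r_0$ of $o$.

The next lemma is a form of quasi-adiabatic continuation [9–11]. It is proved in the Appendix.

**Lemma 1.** There is $\ell=\mathcal O(\log(1/\epsilon))$ such that, for every admissible path and every $O_o$ on $\mathcal B_{r_0}$ with $\|O_o\|\le1$,

$$\left|\mathrm{Tr}(O_o\rho_1)-\mathrm{Tr}(U_1^\dagger O_oU_1\rho_0)\right|\le\epsilon/3 .$$

Also, $|\partial_s\mathrm{Tr}(O_o\rho_s)|\le C$.

We now separate what the learner can compute from what it must learn. Write $f_P(x)=\mathrm{Tr}[P\rho(x)]$, and let $\sigma_P$ be the marginal of $\rho(0)$ on the patch around $P$.

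**Lemma 2.** There are $K\le\mathrm{polylog}$, a number $r\in(0,1]$ with $1/r\le\mathrm{polylog}$, and an entire function $A_P$ from $\mathbb C^K$ to operators on the patch, with the following properties.

1. $A_P$ is explicit and does not depend on the unknown $h_j$.
2. $\|A_P(z)\|\le e$ whenever $z$ is within $\ell^\infty$ distance $r$ of $[-1,1]^K$.
3. For all $x$, $\;|f_P(x)-\mathrm{Tr}[\sigma_PA_P(u(x))]|\le\epsilon$. Here each component $u_i$ is a 1-Lipschitz function of a single block $x_{j(i)}$, with values in $[-1,1]$.

*Proof.* Let $x^\circ$ agree with $x$ on $J$ and vanish elsewhere. The paths $H(sx)$ and $H(sx^\circ)$ are admissible, start at $H(0)$, and give the same $U_1$. Lemma 1 therefore yields $|f_P(x)-f_P(x^\circ)|\le2\epsilon/3$.

Put $S=\lceil4|J|/\gamma\rceil$, and consider the polygonal path through $H(mx^\circ/S)$, $m=0,\dots,S$. Each of its points is within $|J|/S\le\gamma/4$ of a vertex in operator norm. By Weyl's inequality it is admissible.

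Let $u(x)$ list the Pauli coefficients of $h_j(mx_j/S)$ for $j\in J$ and $0\le m\le S$. For any $z\in\mathbb C^K$, form the polygonal path with coefficients $z$, solve Eq. (2), and set $A_P(z)=U_1^{-1}PU_1$. This function is entire. Lemma 1 for the polygonal path proves property 3.

For real $u\in[-1,1]^K$, the generator $G$ is Hermitian, and $\|h_j'\|\le CS$. Suppose $|z-u|_\infty\le r$. Then $h_j'$ changes by at most $CSr$, and $H_j$ by at most $C\ell^dr$. For $|t|\le\ell$, the Dyson series shows that $e^{\pm iH_jt}$ changes by at most $e^{C\ell^{d+1}r}-1$.

Hence $G$ changes by at most $C|J|S\ell^{d+3/2}r$, which is at most $1/2$ for a suitable $r=1/\mathrm{poly}(\ell)$. Grönwall's inequality gives $\|U_1^{\pm1}\|\le e^{1/2}$, which proves property 2. ∎

## IV. A Linear Model with Matrix-Valued Features

Lemma 2 is linear in the unknown state but nonlinear in the unknown functions $u_i$. We remove this nonlinearity by enumerating coarse approximations of $u$ and expanding in the remainder.

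Write $\langle X,Y\rangle=\mathrm{Re\,Tr}(X^\dagger Y)$, and let $\|\cdot\|_q$ be the Schatten norm.

**Lemma 3.** There is an explicit block-diagonal rectangular matrix $\phi(x)$, independent of the $h_j$ and of $O$, with $\|\phi(x)\|\le1$. It has $D\le n2^{\mathrm{polylog}}$ columns and blocks of size $2^{\mathrm{polylog}}$. For every instance there is a matrix $W$ such that

$$\sup_x|f(x)-\langle W,\phi(x)\rangle|\le7\epsilon,\qquad \|W\|_1\le B:=6\,\epsilon^{1-\tau/2}.\tag{3}$$

*Proof.* Fix $P$ for now. Let $\theta=1-p/p'\in(0,1)$, and let $l_0\ge0$ be the least integer with

$$\frac{2K}{r}\sum_{l>l_0}2^{-\theta l}\le\frac12 .\tag{4}$$

Then $2^{l_0}\le\mathrm{polylog}$.

*Coarse tables.* At level $l$, divide $[-1,1]^p$ into $2^{pl}$ equal cubes, and let $\pi_l$ send each point to the center of its cube. A *table* $g=(g_1,\dots,g_K)$ consists of functions $g_i(x_{j(i)})$ that are constant on level-$l_0$ cubes and take values in $2^{-l_0}\mathbb Z\cap[-1,1]$. There are at most

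$$(2^{l_0+1}+1)^{K2^{pl_0}}\le2^{\mathrm{polylog}}$$

tables. The *true* table is obtained by rounding $u_i\circ\pi_{l_0}$ to the nearest allowed value. For this table, telescoping through the functions $u_i\circ\pi_l$ gives

$$u_i=g_i+\sum_{l>l_0}\Delta_{i,l},\qquad|\Delta_{i,l}|\le2\cdot2^{-l},$$

where $\Delta_{i,l}$ is constant on level-$l$ cubes.

*Expansion.* A *word* is a sequence $w=((i_1,l_1),\dots,(i_k,l_k))$ with $k\ge0$, $i_1\le\dots\le i_k$, and all levels greater than $l_0$. Define

$$v_w=2^{-(l_1+\dots+l_k)},\qquad\beta_w=(2/r)^k,\qquad\Delta_w=\prod_{a=1}^k\Delta_{i_a,l_a}.$$

Equation (4) implies

$$\sum_w\beta_wv_w^\theta\le\sum_{k\ge0}2^{-k}=2.\tag{5}$$

For any table, let $C_w(x)$ be the coefficient of $z_{i_1}\cdots z_{i_k}$ in the Taylor series of $A_P(g(x)+z)$. Cauchy's estimate and Lemma 2 give $\|C_w(x)\|\le3r^{-k}$. For the true table,

$$A_P(u(x))=\sum_wC_w(x)\Delta_w(x),\qquad\|C_w\Delta_w\|\le3\beta_wv_w,$$

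and the series converges absolutely by Eq. (5).

Keep only the words with $v_w\ge\xi:=\epsilon^{1/(1-\theta)}$. By Eq. (5), the discarded words contribute at most $6\xi^{1-\theta}=6\epsilon$, and at most $2\xi^{-\theta}$ words remain. Each $\Delta_w$ is constant on the cells of a known partition, obtained by specifying the level-$l_a$ cube of $x_{j(i_a)}$ for every $a$. This partition has at most $v_w^{-p}$ cells.

*Features.* Set $a_w^2=\beta_wv_w^\theta/2$. For each table $g$, let $\phi_{P,g}(x)$ be the vertical stack of the matrices

$$\tfrac13\,a_wr^k\,C_w(x)\,\mathbf 1[x\in c],$$

over the retained words $w$ and their cells $c$. Exactly one cell of each word contains $x$. Hence $\|\phi_{P,g}(x)\|^2\le\sum_wa_w^2\le1$.

*Weights.* Let $W_P$ be the corresponding stack of the matrices $\lambda_{w,c}\,\sigma_P$, where $\lambda_{w,c}=3\Delta_w(c)/(a_wr^k)$. For the true table,

$$\langle W_P,\phi_{P,g}(x)\rangle=\sum_{w\ \mathrm{retained}}\Delta_w(x)\,\mathrm{Re\,Tr}[\sigma_PC_w(x)],$$

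which is within $7\epsilon$ of $f_P(x)$.

Since $W_P=\lambda\otimes\sigma_P$ and $\|\sigma_P\|_1=1$, its trace norm equals the Euclidean norm of $\lambda$. Using $|\lambda_{w,c}|\le3\beta_wv_w/a_w$ and Eq. (5), we find

$$\|W_P\|_1^2\le18\sum_{w\ \mathrm{retained}}\beta_wv_w^{\theta}\,v_w^{2-p-2\theta}\le36\max\{1,\xi^{2-p-2\theta}\}=36\max\{1,\epsilon^{2-p'}\}=B^2 .$$

Finally, take $\phi=\bigoplus_{P,g}\phi_{P,g}$. Let $W$ have the block $\alpha_PW_P$ at the true table of each $P$, and zero blocks elsewhere. Equation (3) follows from $\sum_P|\alpha_P|\le1$. ∎

## V. Accuracy and Computation Time

We train the model with the matrix version of the $q$-norm algorithm [15,16]. Let $q$ be the least even integer with $q\ge\max\{2,\ln D\}$. Put $\Psi(\Theta)=\frac12\|\Theta\|_q^2$ and $\eta=1/(e^2q)$. Starting from $\Theta_1=0$, iterate

$$f_t(x)=\langle\nabla\Psi(\Theta_t),\phi(x)\rangle,\qquad\Theta_{t+1}=\Theta_t+\eta\,[y_t-f_t(x_t)]\,\phi(x_t).\tag{6}$$

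The following standard estimate holds for any sequence of examples.

**Lemma 4.** Let $\|W\|_1\le B$, $s_t=y_t-f_t(x_t)$ and $z_t=y_t-\langle W,\phi(x_t)\rangle$. Then

$$\sum_ts_t^2\le4\sum_tz_t^2+2e^2qB^2.$$

*Proof.* For $q\ge2$, the Ball–Carlen–Lieb inequality [17] states that

$$\|X+Y\|_q^2+\|X-Y\|_q^2\le2\|X\|_q^2+2(q-1)\|Y\|_q^2 .$$

It extends to rectangular matrices by padding with zeros. It shows that $\frac{q-1}2t^2\|Y\|_q^2-\Psi(X+tY)$ is convex in $t$. Therefore

$$\Psi(X+Y)\le\Psi(X)+\langle\nabla\Psi(X),Y\rangle+\tfrac q2\|Y\|_q^2 .$$

Let $\Gamma_t=\Psi(\Theta_t)-\langle W,\Theta_t\rangle$. Since $\|\phi(x)\|_q\le D^{1/q}\le e$,

$$\Gamma_{t+1}-\Gamma_t\le\eta s_t(z_t-s_t)+\tfrac\eta2s_t^2\le\eta\left(z_t^2-\tfrac14s_t^2\right).$$

We have $\Gamma_1=0$. Also $\Gamma_t\ge-B^2/2$, because $\langle W,\Theta\rangle\le B\|\Theta\|_q$. Summing over $t$ proves the claim. ∎

**Proof of Theorem 1.** Run Eq. (6) on $N_0=\lceil qB^2/\epsilon^2\rceil$ examples, and let $\bar f$ be the average of the $f_t$. Lemma 3 gives $|z_t|\le8\epsilon$. Since $x_t$ is independent of $f_t$, convexity and Lemma 4 give

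$$\mathbb E\|\bar f-f\|_{\mathcal D}^2\le\frac2{N_0}\sum_t\mathbb Es_t^2+2\epsilon^2\le C\epsilon^2.\tag{7}$$

Repeat this independently an odd number $m=\mathcal O(\log(1/\delta))$ of times, and let $\hat f$ be the pointwise median. Call a run good if its squared error is at most $10C\epsilon^2$. By the Markov and Hoeffding inequalities, at least $3m/4$ runs are good with probability at least $1-\delta$.

At any $x$, at least $m/2$ runs are as far from $f(x)$ as the median is, and at least $m/4$ of these are good. Hence

$$|\hat f-f|^2\le\frac4m\sum_{i\ \mathrm{good}}|\bar f_i-f|^2,$$

and $\|\hat f-f\|_{\mathcal D}^2\le40C\epsilon^2$. Since $q=\mathcal O(\log n+\mathrm{polylog})$ and $B^2/\epsilon^2=36\epsilon^{-\tau}$, this proves Eq. (1).

*Time.* On any fixed bounded polydisc, all exponents in Eq. (2) have norm $\mathrm{poly}(\ell)$. Truncating the exponentials and the Dyson series at order $\mathrm{poly}(\ell)$ thus approximates $A_P$ to any required accuracy $2^{-\mathrm{poly}(\ell)}$. The result is a polynomial in $K$ variables with $2^{\mathrm{poly}(\ell)}$ matrix coefficients, from which the $C_w$ are read off. Errors of this size do not affect the estimates.

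The gradient $\nabla\Psi(\Theta)=\|\Theta\|_q^{2-q}\,\Theta(\Theta^\dagger\Theta)^{q/2-1}$ is computed block by block. Each step therefore costs $n2^{\mathrm{polylog}}\log q$, which gives the stated time.

*Known observable.* In each run, draw $N_S=\lceil\epsilon^{-2}\rceil$ strings $P_i$ independently, with probabilities proportional to $|\alpha_P|$. This is Maurey's sampling argument. The function

$$f_S=\frac{\sum_P|\alpha_P|}{N_S}\sum_i\mathrm{sgn}(\alpha_{P_i})f_{P_i}$$

is an unbiased estimate of $f$, with $\mathbb E\|f_S-f\|_{\mathcal D}^2\le\epsilon^2$. Apply Lemma 3 to $f_S$, keeping only the sampled strings. Then $D\le2^{\mathrm{polylog}}$ and $\mathbb Ez_t^2\le C\epsilon^2$, so Eq. (7) holds as before.

*Affine terms.* Now each $u_i$ is affine, with coefficients in $[-1,1]$. Replace the tables by affine maps with coefficients on a grid, clipped to $[-1,1]$. A family of $2^{\mathrm{polylog}}$ such maps contains one with $|u-g|_\infty\le r\epsilon/(4K)$ everywhere. The Taylor bound then gives

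$$\|A_P(u)-A_P(g)\|\le3\sum_{k\ge1}(\epsilon/4)^k\le\epsilon.$$

Only the empty word is needed, and Eq. (3) holds with $B=6$. ∎

**Proof of Theorem 2.** We embed standard hard instances of nonparametric regression in the family

$$h_j=-\tfrac12\left(\cos\vartheta_j\,Z_j+\sin\vartheta_j\,X_j\right),$$

where $\vartheta_j(x_j)$ is smooth and 1-Lipschitz. The gap is one, and $\langle X_j\rangle=\sin\vartheta_j$. In each case we choose the target at random, so we may take the learner to be deterministic. No output is within $\epsilon$ of two targets that are more than $2\epsilon$ apart.

*The bound $\epsilon^{-p}$.* Take $O=X_1$ and uniform $\mathcal D$. Fix a nonzero smooth 1-Lipschitz bump $b$ supported in $(-1,1)^p$. Divide $[-1,1]^p$ into $m^p$ equal cubes. On the cube with center $y$, set $\vartheta_1(x_1)=\pm b(m(x_1-y))/m$, with independent random signs.

If $N\le m^p/2$, at least half of the cubes contain no example. Reversing all their signs leaves the data unchanged and changes $f$ by at least $c/m$ in norm. For $m=\lfloor c/(3\epsilon)\rfloor$, the success probability is at most $1/2$.

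*The bound $\epsilon^{-2}$.* Take $O=X_1$ and $\vartheta_1=\pm x_1^{(1)}/2$, where $x_1^{(1)}$ is the first component of $x_1$. Let $x=(1,\dots,1)$ with probability $9\epsilon^2$, and $x=0$ otherwise. The two targets are $6\epsilon\sin(1/2)>2\epsilon$ apart.

If $N\le1/(90\epsilon^2)$, all examples have $x=0$ with probability at least $0.9$. The success probability is then at most $0.55$.

*The bound $\epsilon^{-2}\log n$.* Take $\vartheta_j=x_j^{(1)}/2$ and $O=X_o$, with $o$ uniformly random. Let $x$ be a uniformly random corner of the cube with probability $16\epsilon^2$, and $x=0$ otherwise. Distinct targets are $\sqrt{32}\,\epsilon\sin(1/2)>2\epsilon$ apart.

If $N\le\log_2n/(640\epsilon^2)$, then with probability at least $0.95$ there are at most $\frac12\log_2n$ nonzero inputs. Given such inputs, there are at most $\sqrt n$ label sequences, and hence at most $\sqrt n$ outputs. The success probability is at most $0.05+n^{-1/2}<2/3$. ∎

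## VI. Prediction in the Test Regime from One Training Point

By Lemma 1, it suffices to know the marginal of $\rho_0$ on the patch $\mathcal B$. Continuing a known state in this way is the idea behind Osborne's algorithm [10]. Written out in the Pauli basis, however, the marginal consists of $2^{\mathrm{polylog}}$ precise numbers.

Chen and King [18], following earlier work on single-copy tomography [19], showed that filtered local observables read such numbers from a copy of the state while barely disturbing it. We use the same filter and add a counting argument. It yields a short list of candidate marginals, computed classically before any label is seen.

**Proof of Theorem 3.** Let $\psi$ be the ground state of $H_0$. Let $Q_1,\dots,Q_M$ be the Pauli strings on $\mathcal B$, where $M=4^{|\mathcal B|}$, and write $\mu_a=\langle\psi|Q_a|\psi\rangle$.

*Filtering.* Let $\tilde H$ contain the terms of $H_0$ attached within distance $L$ of $\mathcal B$. With $\mathcal N_L$ the centered Gaussian density of variance $L$, define

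$$\bar Q_a=\int\mathcal N_L(t)\,e^{i\tilde Ht}Q_ae^{-i\tilde Ht}\,dt .$$

These Hermitian operators act on the $(L+r_0)$-neighborhood $\mathcal B'$ of $\mathcal B$.

If $\tilde H$ were $H_0$, the gap would give $\|(\bar Q_a-\mu_a)\psi\|\le e^{-\gamma^2L/2}$. To compare the two, use Eq. (A1) for $|t|\le cL$, with $c$ a small constant, and the Gaussian tail for larger $|t|$. This gives

$$\|(\bar Q_a-\mu_a)\psi\|\le\kappa:=C|\mathcal B|e^{-c'L}.$$

*Binning.* Put $\zeta=\epsilon/M$ and $T=\lceil M/\delta\rceil$. Divide the real line into bins of width $\zeta$, with an offset drawn uniformly from $\{0,\zeta/T,\dots,(T-1)\zeta/T\}$. Each $\mu_a$ is closer than $\zeta/(2T)$ to a bin edge for at most one offset. With probability at least $1-\delta$ this happens for no $a$, which we now assume.

Let $\Pi_a$ be the spectral projector of $\bar Q_a$ onto the bin containing $\mu_a$. Then $\|(I-\Pi_a)\psi\|\le2T\kappa/\zeta$. Choose $L=\mathcal O(|\mathcal B|+\log(1/\epsilon\delta))$ so that $2MT\kappa/\zeta\le1/10$. Telescoping gives

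$$\|\Pi_a\cdots\Pi_1\psi-\psi\|\le1/10\qquad\text{for all }a\le M.\tag{8}$$

*The list.* For any sequence $b$ of bins for $\bar Q_1,\dots,\bar Q_a$, let $V_b$ be the ordered product of the corresponding spectral projectors, and set $E_b=V_b^\dagger V_b$. For each length $a$, the $E_b$ sum to the identity on $\mathcal B'$. So at most $2^{|\mathcal B'|+1}$ sequences of that length have $\mathrm{Tr}\,E_b\ge1/2$.

By Eq. (8), every initial segment $b$ of the true sequence satisfies

$$\mathrm{Tr}\,E_b\ge\langle\psi|E_b|\psi\rangle\ge0.81 .$$

We therefore extend the sequences one bin at a time and discard those with trace below $1/2$. This takes time $2^{\mathrm{polylog}(1/\epsilon\delta)}$. It leaves at most $2^{|\mathcal B'|+1}$ complete sequences, including the true one.

*The labels.* Split the list into two halves, and request the expectation of $E=\sum_bE_b$ summed over the first half. It is at least $0.81$ if that half contains the true sequence, and at most $0.19$ otherwise. Accuracy $1/4$ distinguishes the two cases. Binary search thus finds the true sequence with $|\mathcal B'|+1$ labels.

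*The prediction.* We now know every $\mu_a$ to within $\zeta$. An operator on $\mathcal B$ of norm at most one has Pauli coefficients of modulus at most one, so we know its expectation to within $M\zeta=\epsilon$. Apply this to $U_1^\dagger O_oU_1$ and use Lemma 1. The labels did not depend on the path or on $O_o$, which proves the first statement.

For the second, run the algorithm at each sampled site with failure probability $\delta/(2N_S)$. By Hoeffding's inequality, the sample mean of $\mathrm{Tr}(O_o\rho_s)$ is within $\epsilon$ of $\mathrm{Tr}(O\rho_s)$ at all points of an $\epsilon$-grid in $s$, with probability at least $1-\delta/2$. The derivative bound in Lemma 1 extends this to all $s$, with error $C\epsilon$. ∎

## VII. The 1D Ising Model with a Transverse Field

The first example of Ref. [1] illustrates the assumptions. Allow inhomogeneous couplings on an open chain:

$$H=-\sum_iJ_iZ_iZ_{i+1}-\sum_ih_iX_i .$$

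After the Jordan–Wigner transformation, the single-particle energies are twice the singular values of the bidiagonal matrix with entries $h_i$ and $J_i$. If $|J_i|\le\bar J<\bar h\le h_i$, the gap is therefore at least $2(\bar h-\bar J)$.

In the opposite case $|h_i|\le\bar h<\bar J\le J_i$, add a boundary field $\pm\bar JZ_1$. This is a bond to one extra spin with no transverse field. The extra spin contributes one zero mode, which only labels the sign of the boundary field. The other singular values are at least $\bar J-\bar h$. For either sign, the ground state is unique, with gap at least $2(\bar J-\bar h)$.

The theorems thus apply to bounded couplings in either phase, at any fixed distance from the critical point. With all couplings varying independently, $\epsilon^{-2}\,\mathrm{polylog}$ examples suffice to learn the magnetization at fixed confidence, whatever the length of the chain.

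The ordered phase also shows why Theorem 3 needs labels. The two boundary fields give identical bulk patches but opposite magnetizations.

## VIII. Summary

We have shown that ground-state properties of a gapped family with extensively many parameters can be learned from a number of examples polynomial in $1/\epsilon$, with optimal exponent $\max\{2,p\}$. For a known observable, random patches make this number independent of the system size. For a known Hamiltonian, polylogarithmically many coarse labels per patch at a single training point give uniform accuracy along gapped paths.

These results have limits. The computation time remains quasi-polynomial in $1/\epsilon$. The degrees of the polylogarithms are large and grow as $p'\to p$, and we have not tested the algorithms numerically. The labels in Theorem 3 are expectations of operators chosen by the algorithm, not values of the target observable. Finally, the gap is essential to our proofs, so they do not cover the excitation spectra or the critical points studied numerically in Ref. [1]. Whether the running time can also be made polynomial in $1/\epsilon$ remains open.

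## Appendix: Proof of Lemma 1

**Lieb–Robinson bound.** Consider a possibly time-dependent Hamiltonian with one term per site, of norm at most $b$ and supported within distance $a\ge1$ of that site. Let $A$ be supported on $X$. Removing any terms attached farther than $y$ from $X$ changes the evolution of $A$ over a time $t$ by at most

$$|X|\,\|A\|\exp\!\left[2eb(4a+1)^d|t|-\frac{y}{2a}\right].\tag{A1}$$

Indeed, Duhamel's formula and the Lieb–Robinson iteration [20] bound the change by $\|A\|\sum_kN_k(2b|t|)^k/k!$. Here $N_k$ counts chains of $k$ successively overlapping terms that lead from $X$ to a removed term. We have $N_k\le|X|(4a+1)^{dk}$, and $N_k=0$ unless $k>y/(2a)$. Equation (A1) follows from $\sum_{k>k_0}v^k/k!\le e^{ev-k_0}$. When several terms are attached to one site, we group them.

**Response to one term.** Let $\Pi=m_0\rho_s$, and work in an eigenbasis of $H_s$. First-order perturbation theory gives $\partial_s\rho_s=\sum_j\dot\rho_j$. The operator $\dot\rho_j$ is Hermitian and off-diagonal with respect to $\Pi$. For a low level $a$ and a high level $b$,

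$$\langle b|\dot\rho_j|a\rangle=-\frac{\langle b|h_j'|a\rangle}{m_0\,\omega},\qquad\omega=E_b-E_a\ge\gamma/2 .$$

The block $(I-\Pi)\dot\rho_j\Pi$ has rank at most $m_0$ and Hilbert–Schmidt norm at most $2/(\gamma\sqrt{m_0})$. Hence $\|\dot\rho_j\|_1\le4/\gamma$.

Let $G_j^\infty$ be defined like $G_j$, but with the full $H_s$ and with the integral taken over all $t$. Integration by parts gives

$$\int F(t)e^{i\omega t}dt=\frac{i\,(1-e^{-\ell\omega^2/2})}{\omega}.$$

So $\dot\rho_j-i[G_j^\infty,\rho_s]$ has the matrix elements of $\dot\rho_j$ multiplied by $e^{-\ell\omega^2/2}$. The same rank argument bounds its trace norm by $(4/\gamma)e^{-\ell\gamma^2/8}$.

To compare $G_j$ with $G_j^\infty$, use Eq. (A1) for $|t|\le c\ell$, with $c$ a small constant. For larger $|t|$, use $|F(t)|\le e^{-t^2/(2\ell)}$. For some constant $\mu\in(0,1]$ we obtain

$$\|\dot\rho_j-i[G_j,\rho_s]\|_1\le Ce^{-\mu\ell}.\tag{A2}$$

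The operator $G_j$ commutes with every $A$ supported farther than $\ell$ from $j$. Since $\ell$ is arbitrary in Eq. (A2), it follows that

$$|\mathrm{Tr}(A\dot\rho_j)|\le C\|A\|\,e^{-\mu\,\mathrm{dist}(j,\,\mathrm{supp}A)}.\tag{A3}$$

Summing over $j$ with $A=O_o$ proves the derivative bound in Lemma 1.

**Transport.** Put $A_s=U_sU_1^\dagger O_oU_1U_s^\dagger$. Then $A_0=U_1^\dagger O_oU_1$, $A_1=O_o$ and $\partial_sA_s=i[G,A_s]$. Therefore

$$\partial_s\mathrm{Tr}(A_s\rho_s)=\sum_{j\in\mathcal B_R}\mathrm{Tr}\!\left[A_s\left(\dot\rho_j-i[G_j,\rho_s]\right)\right]+\sum_{j\notin\mathcal B_R}\mathrm{Tr}(A_s\dot\rho_j).$$

We bound three groups of terms in absolute value.

1. The terms with $j\in\mathcal B_R$ contribute at most $CR^de^{-\mu\ell}$, by Eq. (A2).
2. The terms with $j\notin\mathcal B_{R+2\ell}$ contribute at most $CR^de^{-\mu\ell}$, by Eq. (A3), since $A_s$ is supported in $\mathcal B_{R+\ell}$.
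3. For the remaining $\mathcal O(R^d)$ terms, apply Eq. (A1) to $G$, with $a=\ell$, $b=\nu\sqrt\ell$ and $y=R-2\ell-r_0$. The exponent is $\mathcal O(\ell^{d+1/2})-\ell^{d+1}/2$. For large $\ell$, the operator $A_s$ is therefore within $e^{-\ell}$ of an operator of norm at most one on $\mathcal B_{R-\ell}$. By Eq. (A3) and $\|\dot\rho_j\|_1\le4/\gamma$, each such term is at most $Ce^{-\mu\ell}$.

Integrating over $s$ gives a total error of at most $C\ell^{d(d+2)}e^{-\mu\ell}$. This is at most $\epsilon/3$ for some $\ell=\mathcal O(\log(1/\epsilon))$. ∎
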